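\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\filt}{\mathrm{filt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\card}{card}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\title{A short proof of unbiasedness for generalized\\
Adaptive Multilevel Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
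Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset showed that
generalized Adaptive Multilevel Splitting algorithms give unbiased
estimators. Their proof carries the joint conditional law of all the replicas
from one random level to the next. We prove their theorem, in full
generality, by following a single replica at a single deterministic level.
The joint law of the population is never identified, and no martingale
theorem is invoked.
\end{abstract}

\section{Introduction}

Splitting methods estimate the probability of a rare event by duplicating the
simulated trajectories that move towards it. This note concerns the most
basic property of their adaptive versions: the estimator has the right mean.

\subsection{Motivation and setting}

Let $\pi$ be the law of the path of a Markov chain, for example a discretized
molecular dynamics. One wants to compute $\pi(\ph)$, where typically $\ph$
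indicates that the path reaches a remote set before falling into a nearby
one. The Adaptive Multilevel Splitting (AMS) algorithm of C\'erou and
Guyader~\cite{CG} measures progress by a real function of the state, whose
values are called levels. It simulates finitely many complete paths, called
replicas, and takes as current level $Z$ an order statistic of their maximal
levels. It then creates new replicas by copying a path until it first exceeds
$Z$ and continuing it with fresh randomness. These operations are repeated,
and weights account for the duplications.

Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset~\cite{BGGLR} placed
this algorithm in an abstract framework, Generalized Adaptive Multilevel
Splitting (GAMS), and proved that the weighted average over the replicas is
unbiased. The difficulty is that old replicas are kept with their whole path.
The part of such a path above $Z$ was drawn before $Z$ was chosen, and one
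has to show that it is still as good as a fresh one.

\subsection{Main result and outline}

We give a simpler proof of this result, which is Theorem~4.1
of~\cite{BGGLR}\footnote{Numbers refer to the arXiv version of May 2015.} and
Theorem~\ref{th:main} below. Let $\pi_z$ be the kernel that redraws a replica
above level $z$.
\begin{itemize}
\item Fix a number $z$ and one replica $X$, created at a level at most $z$.
  At its creation, the error $\ph(X)-\pi_z\ph(X)$ is orthogonal to all that
  is known at level $z$. A later iteration performed at a level at most $z$
  only draws variables whose law is already known at level $z$, so it
  preserves this orthogonality.
\item Rounding the current level $Z$ upwards then shows that $\ph(X)$ and
  $\pi_Z\ph(X)$ have the same conditional mean. A parent and its children
  therefore contribute equally to the mean of the estimator, which gives the
  theorem.
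\end{itemize}

The only earlier proof of the general theorem that we know of is the one
in~\cite{BGGLR}. It shows by induction that the whole population is
conditionally independent, with explicit marginals, both before and after
each resampling (Proposition~4.3 there). Each induction step passes from one
random level to the next, by a computation on products of test functions and
the optional stopping theorem in continuous time (Lemma~4.5). An intermediate
empirical measure (Proposition~4.4) and a second optional stopping argument
complete the proof. Keeping $z$ fixed during the induction makes a linear
statement about one replica strong enough to propagate itself. This removes
the independence of the population, the passage between two random levels,
and the need to compare the kernel of a child with that of its parent.

Other proofs treat particular algorithms: idealized AMS with exact
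conditional sampling~\cite{GHM,BLR}, particle methods in which all the
particles move afresh at each step~\cite{DM,Ar}, and Fleming--Viot
systems~\cite{Vi,CDGR1}, to which the last-particle AMS algorithm for
diffusions is reduced in~\cite{CDGR2}. The Fleming--Viot arguments are the
closest in spirit to ours, since they attach a martingale to each particle.
There the system is built forward in time, so the martingale property comes
from the construction. The tools used below are classical. That conditionally
independent information does not alter a conditional expectation goes back to
Doob (see~\cite[Chapter~6]{Ka}), and rounding a stopping time upwards is the
textbook route to optional sampling~\cite[Chapter~7]{Ka}. The computation
with the weights is the usual one~\cite{BGGLR,Ar}.

Section~\ref{sec:GAMS} recalls the framework. Section~\ref{sec:th} contains
the theorem and its complete proof. Section~\ref{sec:rem} records two
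by-products and discusses the hypotheses.

\subsection{Notation}

A \emph{test function} is a bounded Borel real function. For a kernel $K$ we
write $K\ph(x)=\int\ph(x')\,K(x,dx')$. We use two standard forms of the
monotone class theorem.
\begin{enumerate}[(M1)]
\item A finite signed measure that vanishes on a family of sets which is
  closed under finite intersections and contains the whole space vanishes on
  the $\sigma$-field that this family generates.
\item On a metric space, a vector space of functions that contains the
  continuous test functions and is closed under bounded pointwise limits of
  sequences contains all test functions.
\end{enumerate}

\section{Generalized Adaptive Multilevel Splitting}\label{sec:GAMS}

The framework of this section is that of~\cite[Section~3]{BGGLR}, where it is
also checked that it covers the AMS algorithm for Markov chains.

\subsection{The general setting}

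Let $\pi$ be a probability measure on a Polish space $\calP$. We are given a
non-decreasing family $(\filt_z)_{z\in\R}$ of $\sigma$-fields of Borel
subsets of $\calP$, and a probability kernel $(z,x)\mapsto\pi_z(x,\cdot)$
from $\R\times\calP$ to $\calP$. We put $\pi_{-\infty}(x,\cdot)=\pi$. For a
Markov chain, $\filt_z$ describes the path until it first exceeds level $z$,
and $\pi_z$ redraws the rest.

\begin{Ass}\label{ass:cont}
For every $x\in\calP$ and every continuous test function $\ph$, the map
$z\mapsto\pi_z\ph(x)$ is right-continuous on $\R$.
\end{Ass}

\begin{Ass}\label{ass:cons}
For $z\in\R$, $y\in[-\infty,z]$, $x\in\calP$ and a test function $\ph$, the
function $\pi_z\ph$ is a version of the conditional expectation of $\ph$
given $\filt_z$ under $\pi_y(x,\cdot)$. That is, it is $\filt_z$-measurable
and
\begin{equation}\label{eq:cons}
\int_C(\ph-\pi_z\ph)(x')\,\pi_y(x,dx')=0
\qquad\text{for all }C\in\filt_z.
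\end{equation}
\end{Ass}

The case $y=-\infty$, which~\cite{BGGLR} states right after its Assumption~2,
cannot be omitted (Remark~\ref{rem:infty}). Measurability up to null sets
would be enough (Remark~\ref{rem:null}).

\subsection{The algorithm}

Generation $q\ge0$ consists of a finite set of labels $I^{(q)}\subset\N^*$,
of replicas $X^{(n,q)}\in\calP$ and weights $G^{(n,q)}$ for $n\in I^{(q)}$,
and of a level $Z^{(q)}\in\R$. Generation $q+1$ comes with a parent map
$P^{(q+1)}:I^{(q+1)}\to I^{(q)}$, which has countably many possible values.

\paragraph{The $\sigma$-fields.}
The full history $\calH^{(q)}$ is generated by the label sets, parent maps
and replicas of generations $0,\dots,q$. The algorithm may base its decisions
on only a part of it. Let $\filt^{(q)}_z$ be generated by the events
$\{n\in I^{(q)},\,X^{(n,q)}\in C\}$ with $n\in\N^*$ and $C\in\filt_z$, and
define recursively
\begin{equation}\label{eq:fields}
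\begin{gathered}
\calF^{(0)}_z=\filt^{(0)}_z,\qquad
\calF^{(q+1)}_z=\calF^{(q)}\vee\sigma(P^{(q+1)})\vee\filt^{(q+1)}_z,\\
\calF^{(q)}=\bigl\{A:\ A\cap\{Z^{(q)}\le z\}\in\calF^{(q)}_z
\text{ for all }z\in\R\bigr\}.
\end{gathered}
\end{equation}

\paragraph{The initialization step.}
Given the non-empty set $I^{(0)}$, the replicas $X^{(n,0)}$ are independent
with law $\pi$. Each has weight $1/\card I^{(0)}$. A level $Z^{(0)}$ is
chosen.

\paragraph{The splitting step.}
Each $n\in I^{(q)}$ receives a random branching number $B^{(n,q+1)}\in\N$. If
it is zero, $n$ is removed. Otherwise $n$ is \emph{retained}, and
$B^{(n,q+1)}-1$ \emph{new} labels, taken outside $I^{(q)}$, are created. For
each of these $B^{(n,q+1)}$ labels $m$, including $n$ itself, set
\[
P^{(q+1)}(m)=n,\qquad
G^{(m,q+1)}=\frac{G^{(n,q)}}{\E(B^{(n,q+1)}\mid\calF^{(q)})}.
\]
The retained and the new labels form $I^{(q+1)}$.

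\paragraph{The resampling step.}
For a retained label, $X^{(n,q+1)}=X^{(n,q)}$. Conditionally on
$\calH^{(q)}\vee\sigma(P^{(q+1)})$, the replicas $X^{(m,q+1)}$ with new
labels are drawn independently, with laws
$\pi_{Z^{(q)}}(X^{(P^{(q+1)}(m),q)},\cdot)$.

\paragraph{The level computation step.}
A level $Z^{(q+1)}\ge Z^{(q)}$ is chosen.

\medskip
As in~\cite{BGGLR}, the generations are defined for all $q$, and the output
is read at a random index $Q$. The rules for the levels, the branching and
the stopping are arbitrary, subject to the following conditions.

\begin{Ass}\label{ass:algo}
For every $q\ge0$:
\begin{enumerate}[(i)]
\item $\{Z^{(q)}\le z\}\in\calF^{(q)}_z$ for all $z\in\R$;
\item the branching is sampled conditionally on $\calF^{(q)}$, that is,
  \[
  \PP(P^{(q+1)}=p\mid\calH^{(q)})=\PP(P^{(q+1)}=p\mid\calF^{(q)})
  \qquad\text{for every }p,
  \]
  and the denominators $\E(B^{(n,q+1)}\mid\calF^{(q)})$, $n\in I^{(q)}$, are
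  positive real numbers;
\item $\{Q>q\}\in\calF^{(q)}$.
\end{enumerate}
\end{Ass}

By~(i), $\calF^{(q)}$ is the usual stopped $\sigma$-field, so that for a real
random variable $V$,
\begin{equation}\label{eq:stopped}
V\text{ is $\calF^{(q)}$-measurable}
\iff
V\one_{Z^{(q)}\le z}\text{ is $\calF^{(q)}_z$-measurable for all }z.
\end{equation}
The definitions also show that $\calF^{(q)}_z$ and $\calF^{(q)}$ are
contained in $\calH^{(q)}$, and that $Z^{(q)}$, $I^{(q)}$ and the weights
$G^{(n,q)}$ are $\calF^{(q)}$-measurable.

\subsection{The estimator}

Generation $q$ estimates $\pi(\ph)$ by
\[
\hat\pi^{(q)}(\ph)=\sum_{n\ge1}G^{(n,q)}\ph(X^{(n,q)}).
\]
Here and below, a term involving $X^{(n,q)}$ is zero when $n\notin I^{(q)}$.
The algorithm \emph{conserves mass} if $\hat\pi^{(q)}(1)=1$ almost surely for
every $q$.

\section{The unbiasedness theorem}\label{sec:th}

\subsection{Statement of the main result}

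Assumptions~\ref{ass:cont}, \ref{ass:cons} and~\ref{ass:algo} are in force
throughout this section.

\begin{The}[Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre, Rousset]
\label{th:main}
Suppose that $Q$ is bounded by a constant, or that $Q$ is almost surely
finite and the algorithm conserves mass. Then, for every test function $\ph$,
\[
\E\bigl(\hat\pi^{(Q)}(\ph)\bigr)=\pi(\ph).
\]
\end{The}

\subsection{Proof of Theorem~\ref{th:main}}

We need one fact about a single replica. It is proved in
Section~\ref{sec:proofs}.

\begin{Pro}\label{pro:one}
For all $q\ge0$, $n\ge1$ and every test function $\ph$,
\[
\E\bigl(\ph(X^{(n,q)})\mid\calF^{(q)}\bigr)=\pi_{Z^{(q)}}\ph(X^{(n,q)}).
\]
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By linearity we may take $\ph\ge0$, so that all the terms below are
non-negative. Fix $q$ and $n$. Write $X,G,Z,B$ for
$X^{(n,q)},G^{(n,q)},Z^{(q)},B^{(n,q+1)}$, and put
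\[
b=\E(B\mid\calF^{(q)}),\qquad s=\PP(B\ge1\mid\calF^{(q)})\le b.
\]
The label $n$ leaves to the next generation $\one_{B\ge1}$ retained replica
and $B-\one_{B\ge1}$ new ones, each of weight $G/b$. Given $\calH^{(q)}$,
their total contribution to $\hat\pi^{(q+1)}(\ph)$ therefore has mean
\[
\frac Gb\,\bigl(s\,\ph(X)+(b-s)\,\pi_Z\ph(X)\bigr).
\]
Multiply by $\one_{Q>q}$ and take the expectation. As $G$, $b$, $s$ and
$\one_{Q>q}$ are $\calF^{(q)}$-measurable, Proposition~\ref{pro:one} lets us
replace $\pi_Z\ph(X)$ by $\ph(X)$, which leaves $\E(\one_{Q>q}\,G\ph(X))$.
Summing over $n$ gives
\[
\E\bigl(\one_{Q>q}\,\hat\pi^{(q+1)}(\ph)\bigr)
=\E\bigl(\one_{Q>q}\,\hat\pi^{(q)}(\ph)\bigr).
\]
Adding $\E(\one_{Q\le q}\,\hat\pi^{(Q)}(\ph))$ to both sides shows that
$\E(\hat\pi^{(Q\wedge q)}(\ph))$ does not depend on $q$. Hence
\begin{equation}\label{eq:trunc}
\E\bigl(\hat\pi^{(Q\wedge q)}(\ph)\bigr)
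=\E\bigl(\hat\pi^{(0)}(\ph)\bigr)=\pi(\ph).
\end{equation}
If $Q$ is bounded, take $q$ large. If mass is conserved, then
$\hat\pi^{(Q\wedge q)}(\ph)\le\|\ph\|_\infty$, and we let $q\to\infty$ by
dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:one}}\label{sec:proofs}

We first check that the right-hand side of the proposition is measurable.

\begin{Lem}\label{lem:meas}
For all $q$, $n$ and every test function $\ph$, the variable
$\pi_{Z^{(q)}}\ph(X^{(n,q)})$ is $\calF^{(q)}$-measurable.
\end{Lem}

\begin{proof}
Write $X=X^{(n,q)}$, $Z=Z^{(q)}$ and $Z_k=\lceil kZ\rceil/k$. By (M2) we may
take $\ph$ continuous. The variable $Z_k\wedge z$ is
$\calF^{(q)}_z$-measurable and takes countably many values $y\le z$, for each
of which $\pi_y\ph(X)$ is $\calF^{(q)}_z$-measurable. So
$\pi_{Z_k\wedge z}\ph(X)$ is $\calF^{(q)}_z$-measurable. On $\{Z\le z\}$ it
tends to $\pi_Z\ph(X)$ by Assumption~\ref{ass:cont}, and~\eqref{eq:stopped}
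applies.
\end{proof}

The next lemma is the heart of the proof. The level $z$ and the function
$\psi$ stay the same during the whole induction.

\begin{Lem}\label{lem:fixed}
Fix $z\in\R$ and a test function $\ph$, and put $\psi=\ph-\pi_z\ph$. For all
$q$ and $n$,
\begin{equation}\label{eq:fixed}
\E\bigl(\one_D\,\psi(X^{(n,q)})\bigr)=0
\qquad\text{whenever }D\in\calF^{(q)}_z\text{ and }D\subset\{Z^{(q)}\le z\}.
\end{equation}
\end{Lem}

\begin{proof}
For $q=0$, independence and~\eqref{eq:cons} with $y=-\infty$ give the
identity for the events
$D=\{I^{(0)}=I\}\cap\bigcap_{m\in I}\{X^{(m,0)}\in C_m\}$ with
$C_m\in\filt_z$. By (M1) and summation over $I$, it holds for all
$D\in\calF^{(0)}_z$.

Assume~\eqref{eq:fixed} for $q$. Since $Z^{(q+1)}\ge Z^{(q)}$, it is enough
to treat the events $D\in\calF^{(q+1)}_z$ that are contained in
\[
\Omega_p=\{Z^{(q)}\le z,\ P^{(q+1)}=p\},
\]
for a fixed map $p$ whose domain contains $n$. Let $N=\{m:p(m)\ne m\}$ be its
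set of new labels. Consider the events
\begin{equation}\label{eq:rect}
D=A\cap\Omega_p\cap\bigcap_{m\in N}\{X^{(m,q+1)}\in C_m\},
\qquad A\in\calF^{(q)}_z,\quad C_m\in\filt_z.
\end{equation}
Each generator of $\calF^{(q+1)}_z$ in~\eqref{eq:fields} meets $\Omega_p$ in
such an event. Indeed, on $\Omega_p$ the events of $\calF^{(q)}$ coincide
with events of $\calF^{(q)}_z$, the map $P^{(q+1)}$ is constant, and the
retained replicas are unchanged. By (M1), applied on $\Omega_p$, we may thus
assume that $D$ has the form~\eqref{eq:rect}.

Put
\[
Y=\one_A\,\one_{Z^{(q)}\le z}\;\PP(P^{(q+1)}=p\mid\calF^{(q)})
\prod_{m\in N\setminus\{n\}}\pi_{Z^{(q)}}(X^{(p(m),q)},C_m).
\]
Conditionally on $\calH^{(q)}$, integrate first over the new replicas and
then over $P^{(q+1)}$. This gives
\begin{equation}\label{eq:cases}
\E\bigl(\one_D\,\psi(X^{(n,q+1)})\mid\calH^{(q)}\bigr)=
\begin{cases}
Y\;\pi_{Z^{(q)}}(\one_{C_n}\psi)(X^{(p(n),q)})&\text{if }n\in N,\\[2pt]
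Y\;\psi(X^{(n,q)})&\text{if }n\notin N.
\end{cases}
\end{equation}
The bounded variable $Y$ vanishes outside $\{Z^{(q)}\le z\}$, so the first
expression is zero by~\eqref{eq:cons}. Moreover $Y$ is
$\calF^{(q)}_z$-measurable by Lemma~\ref{lem:meas} and~\eqref{eq:stopped}, so
the second expression has mean zero by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:one}]
Keep the notation $X$, $Z$, $Z_k$ from the proof of Lemma~\ref{lem:meas}, and
let $A\in\calF^{(q)}$. For $z\in\frac1k\mathbb Z$, the event
$A\cap\{Z_k=z\}=A\cap\{z-\frac1k<Z\le z\}$ is an admissible $D$
in~\eqref{eq:fixed}. Summing over these $z$ gives
\[
\E\bigl(\one_A\,\ph(X)\bigr)=\E\bigl(\one_A\,\pi_{Z_k}\ph(X)\bigr).
\]
For continuous $\ph$, let $k\to\infty$. Assumption~\ref{ass:cont} and
dominated convergence give $\E(\one_A\ph(X))=\E(\one_A\pi_Z\ph(X))$. This
extends to all test functions by (M2), and Lemma~\ref{lem:meas} completes the
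proof.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\begin{Rem}[On the stopping rule]
Suppose only that $Q$ is almost surely finite. By~\eqref{eq:trunc} and
Fatou's lemma, $\ph\mapsto\pi(\ph)-\E(\hat\pi^{(Q)}(\ph))$ is a non-negative
measure. Hence
\[
\bigl|\E(\hat\pi^{(Q)}(\ph))-\pi(\ph)\bigr|
\le\|\ph\|_\infty\bigl(1-\E(\hat\pi^{(Q)}(1))\bigr),
\]
and the estimator is unbiased for all $\ph$ if and only if it is unbiased for
$\ph=1$.
\end{Rem}

\begin{Rem}[On dependent offspring]
The independence of the new replicas is used only in~\eqref{eq:cases}. It
provides two facts, given $\calH^{(q)}$ and $P^{(q+1)}=p$. First, the
probability of $\bigcap_{m\in N}\{X^{(m,q+1)}\in C_m\}$ is
$\calF^{(q)}$-measurable. Second, if $Z^{(q)}\le z$ and $n\in N$, then
$\psi(X^{(n,q+1)})$ has integral zero over this event. The theorem thus holds
for any coupling of the new replicas that has these two properties for all
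$z$ and $\ph$. An example is given by Brownian paths, with time as the level,
when two children are continued with opposite increments. The population is
then not conditionally independent.
\end{Rem}

\begin{Rem}[On the case $y=-\infty$ of Assumption~\ref{ass:cons}]
\label{rem:infty}
In~\cite{BGGLR} this case is presented as a consequence of the case of finite
$y$ and of the weak convergence $\pi_y(x,\cdot)\to\pi$ as $y\to-\infty$. It
has to be read as a hypothesis, which for Markov chains is the strong Markov
property. Indeed, take $\calP=[0,\infty)$ and $\pi=\delta_0$, let every
$\filt_z$ be the Borel $\sigma$-field, and put $\pi_z(0,\cdot)=\delta_{e^z}$
and $\pi_z(x,\cdot)=\delta_{x\wedge e^z}$ for $x>0$. Then
Assumption~\ref{ass:cont}, the weak convergence and~\eqref{eq:cons} for
finite $y$ all hold. Yet splitting one initial replica into two at level $0$
gives the estimator $(\ph(0)+\ph(1))/2$, which is biased.
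\end{Rem}

\begin{Rem}[On null sets]\label{rem:null}
The theorem remains true if, in Assumption~\ref{ass:cons}, $\pi_z\ph$ only
agrees $\pi_y(x,\cdot)$-almost surely with a $\filt_z$-measurable function,
which may depend on $y\le z$ and $x$. To see this, let $\calC_z$ consist of
the Borel sets $C\subset[-\infty,\infty)\times\calP$ such that, for all
$(y,x)$, the section of $C$ at $y$ lies in the $\pi_y(x,\cdot)$-completion of
$\filt_z$. These $\sigma$-fields increase with $z$, and
$(y,x)\mapsto\one_{y\le z}\,\pi_z\ph(x)$ is $\calC_z$-measurable. Let
$L^{(n,q)}$ be the level at which $X^{(n,q)}$ was drawn ($-\infty$ for an
initial replica), and redefine $\filt^{(q)}_z$ by means of the events
\[
\bigl\{n\in I^{(q)},\ (L^{(n,q)},X^{(n,q)})\in C\bigr\},\qquad C\in\calC_z.
\]
The $\sigma$-fields~\eqref{eq:fields} grow but stay within the full history,
so Assumption~\ref{ass:algo} and the weights are unaffected.
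Lemma~\ref{lem:meas} still holds, since its proof needs $\pi_y\ph(X)$ only
where $y\ge Z^{(q)}\ge L^{(n,q)}$. In Lemma~\ref{lem:fixed}, each $C_m$
becomes the section of a set of $\calC_z$ at $Z^{(q)}$, or at $-\infty$ in
the initial step. Identity~\eqref{eq:cons} holds for these sections, and the
product in $Y$ remains $\calF^{(q)}$-measurable by Lemma~\ref{lem:meas} and
Fubini's theorem for kernels. Nothing else changes.
\end{Rem}

\begin{thebibliography}{10}

\bibitem{Ar}
D.~Aristoff.
\newblock Analysis and optimization of weighted ensemble sampling.
\newblock arXiv:1609.05887.

\bibitem{BGGLR}
C.-E. Br\'ehier, M.~Gazeau, L.~Gouden\`ege, T.~Leli\`evre, and M.~Rousset.
\newblock Unbiasedness of some generalized adaptive multilevel splitting
algorithms.
\newblock {\em Ann. Appl. Probab.}, 26(6):3559--3601, 2016.
\newblock arXiv:1505.02674.

\bibitem{BLR}
C.-E. Br\'ehier, T.~Leli\`evre, and M.~Rousset.
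\newblock Analysis of adaptive multilevel splitting algorithms in an
idealized case.
\newblock {\em ESAIM Probab. Stat.}, 19:361--394, 2015.

\bibitem{CDGR1}
F.~C\'erou, B.~Delyon, A.~Guyader, and M.~Rousset.
\newblock A central limit theorem for Fleming--Viot particle systems with
hard killing.
\newblock arXiv:1709.06771.

\bibitem{CDGR2}
F.~C\'erou, B.~Delyon, A.~Guyader, and M.~Rousset.
\newblock On the asymptotic normality of adaptive multilevel splitting.
\newblock arXiv:1804.08494.

\bibitem{CG}
F.~C\'erou and A.~Guyader.
\newblock Adaptive multilevel splitting for rare event analysis.
\newblock {\em Stoch. Anal. Appl.}, 25(2):417--443, 2007.

\bibitem{DM}
P.~Del~Moral.
\newblock {\em Feynman--Kac Formulae}.
\newblock Springer, 2004.

\bibitem{GHM}
A.~Guyader, N.~Hengartner, and E.~Matzner-L{\o}ber.
\newblock Simulation and estimation of extreme quantiles and extreme
probabilities.
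\newblock {\em Appl. Math. Optim.}, 64(2):171--196, 2011.

\bibitem{Ka}
O.~Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem{Vi}
D.~Villemonais.
\newblock General approximation method for the distribution of Markov
processes conditioned not to be killed.
\newblock {\em ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
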